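# Large fluctuations of Lévy glasses and the transition from quenched to annealed transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Lévy glass is a turbid medium containing transparent balls with heavy-tailed radii. We study a unit-speed particle in a Poisson Lévy glass of any dimension $d\ge2$ and any density, with free-path index $\alpha>1$. We prove precise large deviation asymptotics for the annealed displacement and determine the asymptotics of all annealed moments. The moment of order $q$ grows with exponent $\max\{q/2,\,q+1/2-\alpha\}$ in every dimension. This is the exponent of the one-dimensional Lévy-Lorentz gas, and not that of the Lévy walk commonly used to describe the glass. We then average the quenched moments over a number of samples that grows with time. Two thresholds separate normal diffusion, a regime governed by an explicit stable law, and annealed superdiffusion. We prove the same transition for the Lévy-Lorentz gas, which answers a question of Zamparo.

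## 1. Introduction

Lorentz gases model transport by letting a particle fly among obstacles that are placed at random once and for all. By giving obstacles on a line heavy-tailed spacings, Barkai, Fleurov, and Klafter [2] obtained the *Lévy-Lorentz gas*, a basic model of superdiffusion produced by a frozen medium. Its experimental counterpart is the *Lévy glass* of Barthelemy, Bertolotti, and Wiersma [3], a turbid solid filled with transparent spheres of widely different sizes.

Zamparo [25] showed that the behavior of the gas depends on how one averages. A typical sample is diffusive, whereas the average over all samples can be superdiffusive. He asked how one behavior turns into the other along a growing pool of samples, which is what an experiment has at its disposal. We determine the annealed behavior of the glass in every dimension, and we answer this question for both the glass and the gas. This section introduces the model and recalls what is known. The next one states our results.

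### 1.1. The Lévy glass model

Let $d\ge2$ and let $\nu$ be a finite measure on $(0,\infty)$. The environment $\omega$, with law $\mathbb P$, is a Poisson process of closed balls $B(z,r)\subset\mathbb R^d$ with intensity $\mathsf m=dz\,\nu(dr)$. We assume throughout that
$$F(r):=\int_{(r,\infty)}s^{d-1}\nu(ds)$$
is regularly varying at infinity with index $-\alpha$, where $\alpha>1$. A straight line meets balls of radius larger than $r$ at a rate proportional to $F(r)$, so $\alpha$ is the Lévy index of the free paths. The uncovered region is called the *matrix*, and $\sigma$ denotes its indicator. Its density $\bar\sigma:=\mathbb P[\sigma(0)=1]$ is positive, whereas for $\alpha<1$ the balls would cover the whole space. The balls are allowed to percolate.

The particle has position $X_t$ and velocity $V_t=\dot X_t$ in the unit sphere $\mathbb S$. At rate $\sigma(X_t)$ it undergoes a collision and takes a new, uniformly distributed velocity. We write $dv$ for the uniform probability on $\mathbb S$ and $du$ for the surface measure, of total mass $s_d$. In every environment the measure $dx\,dv$ is invariant, and the stationary motion is symmetric under the simultaneous reversal of time and velocity.

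The quenched law is denoted by $P^\omega_{x,v}$, or by $P^\omega$ when the particle starts at the origin with a uniform velocity. As in the simulations of [16], we start the particle in the matrix. Let $\mathbb P_0:=\mathbb P[\,\cdot\,|\,\sigma(0)=1]$, which is the Poisson law with the balls covering the origin removed. The annealed law of interest is $\mathbf P_0:=\mathbb P_0(d\omega)P^\omega$. We also use the stationary law $\mathbf P:=\mathbb P(d\omega)P^\omega$.

### 1.2. Previous results

In the Lévy-Lorentz gas, the gaps $\Delta_k$ between scatterers $k-1$ and $k$ are i.i.d. and positive, with mean $\mu<\infty$. The particle starts at scatterer $0$ and follows a simple symmetric random walk on the scatterers at unit speed. Bianchi, Cristadoro, Lenci, and Ligabò [7] proved that the $n$th collision time is almost surely asymptotic to $\mu n$, and that $X_t/\sqrt{\mu t}$ is asymptotically standard normal in almost every environment. Zamparo [25] proved that all quenched moments are diffusive. When the tail $F$ of the gaps is regularly varying with index $-\alpha<-1$, he also obtained the annealed large fluctuations and showed that
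$$\mathbf E_0|X_t|^q\sim\begin{cases}g_q\,t^{q/2}&\text{if }q<2\alpha-1,\\ d_q\,t^{q+1/2}F(t)&\text{if }q>2\alpha-1,\end{cases}\tag{1}$$
with explicit constants. This confirmed predictions of [10, 23].

For $d\ge2$, the work known to us is numerical or heuristic, and Lenci [19] lists the higher-dimensional theory as open. The simulations of [4] suggested that freezing the disorder matters little beyond one dimension, so that the glass is close to a Lévy walk; see also [24]. Calculations for deterministic packings [9] and simulations of transmission through slabs [16] found clear departures from that picture.

Transitions between quenched and annealed asymptotics have been established for sums of random exponentials [5] and for walks among traps [6].

### 1.3. Transport properties and heuristics

A Lévy walk makes order $t$ independent attempts at a flight of length $t$. Its high moments therefore grow like $t^{q+1}F(t)$. The Lévy-Lorentz gas explores only order $\sqrt t$ gaps, which explains the factor $t^{1/2}$ in (1).

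One might expect transience to restore the Lévy walk exponent for $d\ge3$. It does not. To a diffusing particle, a ball of radius much larger than $\sqrt t$ looks like a half-space. The ball can be discovered only when the projection of the path on its normal sets a record, and such records advance by order $\sqrt t$ in every dimension. Once inside, the particle is trapped, because the surrounding matrix sends it back after each exit. The difficulty is to control the particle at record times, which are exceptional, in a medium with long-range correlations.

## 2. Main results of the paper and discussion

Our constants involve three characteristics of the medium. The first two are provided by the following auxiliary results, proved in Section 3.

**Proposition 1.** *There is $D\in(0,\infty)$ such that the law of $(X_{ts}/\sqrt t)_{s\ge0}$ under $P^\omega$ converges weakly, in $\mathbb P_0$-probability, to Brownian motion with covariance $D\,\mathrm{Id}$.*

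**Proposition 2.** *Let $u\in\mathbb S$ and let $\tau_h$ be the first time at which $X\cdot u=h$. There is an absolutely continuous probability $\pi_u$ on $\{v\cdot u>0\}$ such that $h^{-1}\int_0^hg(V_{\tau_a})\,da\to\pi_u(g)$ $\mathbf P_0$-a.s. for every bounded measurable $g$.*

The third is the reflection kernel $\mathcal K_n(v,\cdot)$, defined for $n\in\mathbb S$ and $v\cdot n>0$. Launch the particle from $(0,v)$ in an environment with law $\mathbb P$. Then $\mathcal K_n(v,\cdot)$ is the annealed law of its velocity at the first return to the plane $x\cdot n=0$. The objects $\pi_u$ and $\mathcal K_n$ are random-medium versions of the emergent distribution in Milne's problem and of the diffuse reflection law of radiative transfer [11].

### 2.1. Annealed fluctuations and annealed moments

The *limit billiard* in a unit ball moves straight at unit speed. When it reaches the boundary with velocity $v$ at a point with outer normal $n$, it takes a new velocity with law $\mathcal K_n(v,\cdot)$. Let $Z^u$ be this billiard in $B(u,1)$, started at the origin with velocity of law $\pi_u$. Define
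$$f_\alpha(y):=\int_0^\infty\alpha w^{\alpha-1}P\big[|Z^u_w|>yw\big]\,dw,\qquad m_q:=\frac1{|B(u,1)|}\int_{B(u,1)}|x|^q\,dx .$$
Neither quantity depends on $u$. We have $0<f_\alpha(y)\le(2/y)^\alpha$ for $y\in(0,1)$, since $|Z^u_w|=w$ along the first chord and $|Z^u|\le2$.

**Theorem 1.** *For $x\in(0,1]$ set*
$$\mathcal F(x):=s_d\sqrt{\frac D{2\pi}}\int_x^1f_\alpha\Big(\frac x\xi\Big)\frac{d\xi}{\xi^\alpha\sqrt{1-\xi}} .$$

*(i) For every $\delta\in(0,1]$,*
$$\lim_{t\to\infty}\ \sup_{x\in[\delta,1]}\left|\frac{\mathbf P_0[|X_t|>xt]}{\sqrt t\,F(t)}-\mathcal F(x)\right|=0 .$$

*(ii) If $t^{1/2+\epsilon}\le\ell=o(t)$ for some $\epsilon>0$, then*
$$\mathbf P_0[|X_t|>\ell]\sim s_d\sqrt{2D/\pi}\;m_\alpha\,\sqrt t\,F(\ell).$$

If $Z^u$ is replaced by the back-and-forth motion in $[0,1]$, then $f_\alpha$ becomes the series that appears in [25, Theorem 3].

**Theorem 2.** *Set $g_q:=(2D)^{q/2}\,\Gamma(\frac{q+d}2)/\Gamma(\frac d2)$ and, for $q>\alpha$, $d_q:=\int_0^1qx^{q-1}\mathcal F(x)\,dx\in(0,\infty)$. For every $q>0$,*
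$$\mathbf E_0|X_t|^q\sim\begin{cases}g_qt^{q/2}&\text{if }q<2\alpha-1,\\ g_qt^{q/2}+d_qt^{q+1/2}F(t)&\text{if }q=2\alpha-1,\\ d_qt^{q+1/2}F(t)&\text{if }q>2\alpha-1.\end{cases}$$

In particular, the annealed mean-square displacement has exponent $5/2-\alpha$ for $\alpha<3/2$ and is linear for $\alpha>3/2$, in every dimension. The Lévy walk exponent is $3-\alpha$ for all $\alpha\in(1,2)$.

### 2.2. From quenched moments to annealed moments

Take $N=N(t)\ge1$ independent samples $\omega^{(1)},\dots,\omega^{(N)}$ with law $\mathbb P_0$, and set
$$\mathcal M_q(t):=\frac1N\sum_{i=1}^NE^{\omega^{(i)}}|X_t|^q .$$
Choose $\ell=\ell(t)$ with $N\sqrt t\,F(\ell)\to1$. This is the size of the largest ball within diffusive reach of the origin in the whole pool. Set
$$\varrho_t:=\frac{\ell^q}{Nt^{q/2}},\qquad\Theta(h):=\operatorname{erfc}\Big(\frac h{\sqrt{2D}}\Big).$$
Thus $\Theta(h)$ is the probability that a Brownian motion of variance $D$ reaches $h$ by time $1$. For $q>\alpha$, let $\mathcal S$ be the positive stable variable with
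$$E\,e^{-\lambda\mathcal S}=e^{-c_q\lambda^{\alpha/q}},\qquad c_q:=s_d\,\Gamma(1-\alpha/q)\,m_q^{\alpha/q}\int_0^\infty\Theta(h)^{\alpha/q}\,dh .$$

**Theorem 3.** *If $q<2\alpha-1$, then $\mathcal M_q(t)/t^{q/2}\to g_q$ in $L^1$ for any choice of $N$. If $q>2\alpha-1$, the following conclusions hold.*

*(i) If $\varrho_t\to\varrho\in[0,\infty)$, then $\mathcal M_q(t)/t^{q/2}\to g_q+\varrho\,\mathcal S$ in distribution.*

*(ii) If $\varrho_t\to\infty$ and $\ell/t\to0$, then $N\mathcal M_q(t)/\ell^q\to\mathcal S$ in distribution.*

*(iii) If $\ell/t\to\infty$, then $\mathcal M_q(t)/\mathbf E_0|X_t|^q\to1$ in probability.*

A single sample falls under (i) with $\varrho=0$, so all its moments are diffusive in probability. For $N=\lceil t^\gamma\rceil$ we have $\ell=t^{(\gamma+1/2)/\alpha+o(1)}$, and Theorems 2 and 3 give the following phase diagram.

**Corollary 1.** *Let $q>2\alpha-1$, $\gamma_1:=\frac{q(\alpha-1)}{2(q-\alpha)}$, and $\gamma_2:=\alpha-\frac12$. Then $\gamma_1<\gamma_2$ and, in probability,*
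$$\frac{\ln\mathcal M_q(t)}{\ln t}\longrightarrow\begin{cases}q/2&\text{if }0\le\gamma<\gamma_1,\\ q(\gamma+\frac12)/\alpha-\gamma&\text{if }\gamma_1<\gamma<\gamma_2,\\ q+\frac12-\alpha&\text{if }\gamma>\gamma_2.\end{cases}$$

Between the two thresholds the measured exponent depends on the size of the pool, and the amplitude remains random however large the pool is. The same picture holds on the line.

**Theorem 4.** *Consider the Lévy-Lorentz gas whose gaps have a tail $F$ that is regularly varying with index $-\alpha<-1$. Theorem 3 and Corollary 1 hold for this model, with $d=1$ and $D=\mu$, with $s_d$ replaced by $2/\mu$, and with $m_q=1/(q+1)$.*

We do not identify the limit of $\mathcal M_q$ in the window $\ell\asymp t$ or at $q=2\alpha-1$. Our proofs for $d\ge2$ use the Poisson structure and do not cover packings of disjoint balls.

## 3. Preliminaries to the proofs of the main theorems

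Constants $c,C$ may depend on the model and on the fixed exponents $\epsilon,A,p,q$. Estimates are meant for large $t$. We use Potter's bounds and Karamata's theorem [8] without further mention.

Let $S_t:=\sup_{s\le t}|X_s|$, and let $\theta_x\omega$ be the environment seen from $x$. Let $\omega^L$ consist of the balls of radius at most $L$, with $\omega^\infty=\omega$. We write $\mathbf P^L$ and $\mathbf P_0^L$ for the annealed laws of the particle moving in $\omega^L$. Particles in different environments are coupled so that they move together until they reach a point where the environments differ.

Let $T_0=0$, let $T_1<T_2<\cdots$ be the collision times, and set $Y_n:=X_{T_n}$. The times spent in the matrix during successive flights are i.i.d. standard exponential variables. With respect to $\sigma(y)\,dy$, the chain $Y$ has the positive symmetric transition density
$$s_d^{-1}|x-y|^{1-d}\exp\Big(-\int_{[x,y]}\sigma\Big).$$
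Hence $\omega_n:=\theta_{Y_n}\omega$ is a stationary, reversible, and ergodic Markov chain under $\mathbf P_0$. Palm inversion gives $\mathbf E[G]=\bar\sigma\,\mathbf E_0\int_0^{T_1}G_s\,ds$, where $G_s$ is the functional $G$ evaluated on the environment and future path seen from $X_s$. In particular $\mathbf E_0T_1=1/\bar\sigma$, and almost surely
$$\frac{T_n}n\to\frac1{\bar\sigma},\qquad\frac1t\int_0^t\sigma(X_s)\,ds\to\bar\sigma.\tag{2}$$
The same facts hold for $\omega^L$, with its own matrix density.

### 3.1. Collapsed coordinates and displacement

Call a ball *large* if its radius exceeds a constant $r_0$. For $r_0\le L\le\infty$ let
$$\Xi_L:=\sup_\gamma\Big\{\sum_{B\in\omega^L\text{ large},\ B\cap\gamma\ne\emptyset}\operatorname{diam}B-\frac{|\gamma|}{4d}\Big\},$$
where $\gamma$ runs over polygonal paths from the origin and $|\gamma|$ is the length. The next lemma is a greedy path estimate in the spirit of [15]. It is proved in Appendix A.

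**Lemma 1.** *One can choose $r_0$ so that $\Xi_\infty<\infty$ a.s. and $\mathbb P[\Xi_L>CkL]\le CL^{-ck}$ for all $k\ge1$ and $r_0\le L<\infty$.*

Fix $L$. The *cost* of a polygonal path is its length outside the large balls of $\omega^L$. Let $\rho(x,y)$ be the infimum of the costs of paths from $x$ to $y$. Given a path, successively replace by a chord the stretch between its first entrance into a large ball and its last exit from that ball. The cost does not increase. The length of the new path is at most its cost plus the diameters of the distinct large balls it meets. Therefore $\rho(0,y)\ge|y|/2-\Xi_L$.

Define $\phi,\chi:\mathbb R^d\to\mathbb R^d$ by
$$\phi_j(x):=\sup_y\{y_j-2\rho(x,y)\},\qquad\chi(x):=\phi(x)-x .$$
The field $\chi$ is stationary, and $0\le\chi_j(x)\le2\,\Xi_L(\theta_x\omega)\le2\,\Xi_L+|x|/(2d)$. Consequently
$$|\phi_j(x)-\phi_j(y)|\le2\rho(x,y),\qquad|x|\le2|\phi(x)-\phi(0)|+4\sqrt d\,\Xi_L.\tag{3}$$
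In particular, $\phi$ is constant on each large ball.

**Lemma 2.** *(i) For $p\ge2$ and $r_0\le L<\infty$, we have $(\mathbf E_0^LS_t^p)^{1/p}\le C(\sqrt t+L)$.*

*(ii) Given $\epsilon,A>0$, there is $K\ge2$ such that $\mathbf P_0^L[S_t>Kx]+\mathbf P^L[S_t>Kx]\le t^{-A}$ whenever $x\ge t^{1/2+\epsilon}$ and $r_0\le L\le x$.*

*Proof.* Let $\zeta_n$ be the cost of the $n$th flight. We first show that $\zeta_1$ has an exponential tail, uniformly in $L\le\infty$. Since $\mathbb P_0\le\mathbb P/\bar\sigma$, we may work under $\mathbb P$. Condition on the large balls and on the initial direction. Let $I$ consist of the first $a$ units of length of the ray outside the large balls. Cut the ray into unit intervals, and let $w_i$ be the length of $I$ in the $i$th one. Then $\int_I\sigma=\sum_iw_iU_i$, where $U_i\in[0,1]$ has mean at least $\bar\sigma$ and depends only on the small balls meeting that interval. The $U_i$ in each residue class modulo $2r_0+2$ are independent, and some class has total weight at least $a/(2r_0+2)$. The probability of crossing $I$ without a collision is therefore at most $e^{-ca}$.

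Next we use a forward-backward martingale decomposition [20]. Set $\xi_k:=\phi(Y_k)-\phi(Y_{k-1})$ and $\bar\xi_k:=\mathbf E_0^L[\xi_{k+1}\,|\,\omega_k]$. Then
$$2\sum_{k=1}^n\xi_k=\sum_{k=1}^n(\xi_k-\bar\xi_{k-1})+\sum_{k=1}^n(\xi_k+\bar\xi_k)+\bar\xi_0-\bar\xi_n .$$
The first sum on the right is a martingale. By reversibility, the second is a martingale in reversed time. Since $|\xi_k|\le C\zeta_k$, Burkholder's inequality gives $\|\max_{k\le n}|\phi(Y_k)-\phi(0)|\|_p\le C\sqrt n$. During the $k$th flight $\phi$ varies by at most $C\zeta_k$. The number of collisions by time $t$ is dominated by a Poisson variable of mean $t$. Hence
$$\Big\|\sup_{s\le t}|\phi(X_s)-\phi(0)|\Big\|_{L^p(\mathbf P_0^L)}\le C\sqrt t\qquad\text{for every }p\ge2 .$$
Together with (3) and Lemma 1, this proves (i) and the bound on $\mathbf P_0^L$ in (ii).

For $\mathbf P^L$ we may assume $Kx<t$. Palm inversion gives $\mathbf P^L[S_t>Kx]\le\mathbf E_0^L[T_1;\,S_{2t}>Kx/2]$. Since $T_1\le2(\zeta_1+\Xi_L)$, we have $\|T_1\|_2\le CL\le Ct$. The Cauchy-Schwarz inequality concludes the proof, after enlarging $K$. ∎

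*Proof of Proposition 1.* Take $L=\infty$. We use the theorem of [13, 17] in the following form. For a reversible ergodic chain, the partial sums of a square-integrable antisymmetric function $\xi_1$ of two consecutive states satisfy the invariance principle, in probability with respect to the initial state. The limiting covariance is that of $\eta$, the projection of $\xi_1$ on the orthogonal complement of the gradients $g(\omega_1)-g(\omega_0)$.

This applies to $\phi(Y_n)$. By (2) and $\max_{k\le n}\zeta_k=o(\sqrt n)$, it extends to $\phi(X_t)$. The field $\chi$ is Lipschitz, and $\{|\chi|\le a\}$ has positive density for large $a$. The spatial ergodic theorem therefore gives $\chi(x)=o(|x|)$ a.s., which transfers the limit to $X_t$. Isotropy makes the covariance scalar.

It remains to show that $D>0$. The first component $V^1$ of the initial velocity is antisymmetric and has conditional mean zero given $\omega_0$, so it is orthogonal to all gradients. It is also orthogonal to $\chi_1(Y_1)-\chi_1(0)$, as one sees by truncating $\chi_1$ and using $|\chi_1(Y_1)-\chi_1(0)|\le3T_1$. Thus $\mathbf E_0[V^1\eta^1]=\mathbf E_0[(V^1)^2T_1]>0$, and $\eta\ne0$. ∎

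### 3.2. Encounters with large balls

Let $\tau^x$ be the first time the particle touches a ball of radius larger than $x$. Integration in polar coordinates gives
$$\mathsf m\{B:\text{radius}>x,\ 0<\operatorname{dist}(0,B)\le s\}\le Cs(1+s/x)^{d-1}F(x).\tag{4}$$
Up to time $\tau^x$ the particle moves as in $\omega^x$, which is independent of the larger balls. Hence, for $L\ge x$,
$$\mathbf P_0^L[\tau^x\le t,\ S_{\tau^x}>s]\le CF(x)\,\mathbf E_0^x\big[S_t(1+S_t/x)^{d-1};\,S_t>s\big].\tag{5}$$

**Lemma 3.** *There is $c_0>0$, depending only on $\alpha$, such that the following hold for all $\epsilon,A,p>0$, $a\ge0$, and $\sqrt t\le L\le\infty$.*

*(i) For $x>0$, $\ \mathbf P_0^L[S_t>x]\le C(\sqrt t/x)^p+C\sqrt t\,F(\sqrt t)$.*

*(ii) There is a function $\mathcal D_t(\omega)$ such that $\mathbf P_0^L[S_t>\mathcal D_t]\le t^{-A}$ and $\mathbb P_0[\mathcal D_t>x]\le Ct^{1/2+\epsilon}F(x)$ for $x\ge t^{1/2+\epsilon}$.*

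*(iii) $\mathbf E_0^L[S_t;\,S_t>a\sqrt t]\le C\sqrt t\,\{(1+a)^{-p}+t^{-c_0}\}$.*

*(iv) For $x\ge t^{1/2+\epsilon}$,*
$$\mathbf P_0[\tau^x\le t,\ S_{\tau^x}>a\sqrt t]\le C\sqrt t\,F(x)\{(1+a)^{-p}+t^{-c_0}\},\qquad\mathbf P_0[S_t>x]\le C\sqrt t\,F(x).$$

*Proof.* Part (i) follows from Lemma 2(i) for $\omega^{\sqrt t}$ and from (5) with $x=\sqrt t$ and $s=0$.

For (ii), set $L_i:=2^it^{(1+\epsilon)/2}$ and take $K$ from Lemma 2(ii), with exponents $\epsilon/2$ and $A+1$. Let $I$ be the first $i\ge0$ such that no ball of radius larger than $L_i$ meets $B(0,KL_i)$. Put $\mathcal D_t:=KL_I$. On $\{I=i\}$ the particle moves as in $\omega^{L\wedge L_i}$ until it leaves $B(0,KL_i)$. Summing Lemma 2(ii) over the $O(\ln t)$ indices with $L_i\le t$ gives the first bound.

Let $u_i:=\mathbb P_0[I>i]$, with $u_{-1}=1$. On $\{I>i\}$, let $j\le i$ be the least index such that a ball of radius larger than $L_i$ meets $B(0,KL_j)$. The event $\{I\ge j\}$ is then realized by balls of radius at most $L_i$. Independence and (4) give
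$$u_i\le CF(L_i)\,w_i,\qquad w_i:=\sum_{j\le i}L_ju_{j-1}.$$
Hence $w_{i+1}\le w_i(1+CL_iF(L_i))$. Since $\alpha>1$, the sum $\sum_iL_iF(L_i)$ is bounded, so $w_i\le CL_0$. This proves (ii).

For (iii), take $y=t^{1/2+\epsilon_0}$ with $\epsilon_0$ small. Integrate (i) below $y$ and (ii) above $y$. The result is at most $C\sqrt t(1+a)^{-p}+Cy\sqrt tF(\sqrt t)+Cy^2F(y)+t^{1-A}$, which gives (iii).

In (5), Lemma 2(ii) and $S_t\le t$ allow us to replace $(1+S_t/x)^{d-1}$ by a constant. Then (iii) gives the first bound in (iv). The second is trivial for $x>t$. For $x\le t$ it follows from $\mathbf P_0[S_t>x]\le\mathbf P_0[\tau^{x/K}\le t]+t^{-A}$. ∎

### 3.3. Records

Fix $u\in\mathbb S$ and set $y_k:=Y_k\cdot u$. Call $k$ a *ladder index* if $y_k>y_j$ for all $j<k$. By Proposition 1 there are infinitely many ladder indices $0=n_0<n_1<\cdots$. The environments $\omega_{n_j}$ form a Markov chain, whose kernel we denote by $\mathcal L$. Set
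$$\mathsf e_k(\omega):=P^\omega[y_1,\dots,y_k<0],\qquad H_n:=\sum_{k=0}^n\mathsf e_k .$$
Reversibility gives
$$\mathbf E_0\sum_{j:\,n_j\le n}g(\omega_{n_j})=\mathbb E_0[H_ng].\tag{6}$$

We bound $H_n$ by decomposing a path at its maximum, a classical device in fluctuation theory (see e.g. [14]). The events that $j$ is the unique maximizer of $y_0,\dots,y_k$ are disjoint. Each has probability $\mathbb E_0[\mathsf e_j\mathsf e_{k-j}]\ge\mathbb E_0\mathsf e_k^2$. Therefore
$$\mathbb E_0\mathsf e_k^2\le\frac1{k+1},\qquad\|H_n\|_{L^2(\mathbb P_0)}\le2\sqrt{n+1}.\tag{7}$$
The matching lower bound is proved in Appendix B.

**Lemma 4.** *$\mathbb E_0H_n\ge c\sqrt n$ for all large $n$.*

We call $\mathsf s_t:=(\theta_{X_t}\omega,V_t)$ the *state* of the particle. We also set
$$M^u_t:=\max_{s\le t}X_s\cdot u,\qquad\mathbb Q(d\omega,dv):=(v\cdot u)_+\,\mathbb P(d\omega)\,dv .$$
Note that $dM_s^u=(V_s\cdot u)_+\mathbf 1\{X_s\cdot u=M^u_s\}\,ds$.

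*Proof of Proposition 2.* By (7) and Lemma 4, $H_n/\sqrt n$ has a nonzero weak limit point $H\ge0$ in $L^2(\mathbb P_0)$. Telescoping in (6) gives $|\mathbb E_0[H_n(\mathcal Lg-g)]|\le2\|g\|_\infty$. Thus $\mathbb P_*:=H\mathbb P_0/\mathbb E_0H$ is invariant for $\mathcal L$.

We now follow Kozlov's argument [18]. Let $\mathcal A$ be an absorbing set with $\mathbb P_0[\mathcal A]>0$. One flight can join any two points of the matrix. So, for almost every pair $x,y$ in the matrix with $x\cdot u<y\cdot u$, the relation $\theta_x\omega\in\mathcal A$ implies $\theta_y\omega\in\mathcal A$. By spatial ergodicity, such points $x$ fill a set of positive volume below every level. Hence $\mathbb P_0[\mathcal A]=1$. Applied to $\{H>0\}$ and to invariant sets, this shows that $\mathbb P_*$ is equivalent to $\mathbb P_0$ and ergodic.

Let $\mathbf P_*:=\mathbb P_*(d\omega)P^\omega$ and $\bar h:=\mathbf E_*y_{n_1}\in(0,\infty]$. We claim that $\bar h<\infty$. Let $J_n$ be the number of ladder indices up to $n$. By the Markov property and (6),
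$$\mathbf E_0J_n^2\le2\,\mathbb E_0[H_nE^\omega J_n]\le2\|H_n\|_2\|J_n\|_2 ,$$
so $J_n/\sqrt n$ is bounded in $L^2$. Suppose $\bar h=\infty$. The ergodic theorem gives $y_{n_j}/j\to\infty$, while $\max_{k\le n}y_k/\sqrt n$ is tight. Then $J_n/\sqrt n\to0$ in probability, and hence in $L^1$. This contradicts Lemma 4.

The pieces of trajectory between consecutive ladder indices are stationary and ergodic under $\mathbf P_*$. For bounded measurable $g$ we obtain, almost surely,
$$\frac1h\int_0^hg(\mathsf s_{\tau_a})\,da\longrightarrow\Pi(g):=\frac1{\bar h}\,\mathbf E_*\int_0^{y_{n_1}}g(\mathsf s_{\tau_a})\,da .$$
If $\mathbb Q(\mathcal A)=0$, then $\int\mathbf 1_{\mathcal A}(\mathsf s_s)\,dM^u_s=0$ $\mathbf P$-a.s., by stationarity. Since $\mathbf P_*\ll\mathbf P$, it follows that $\Pi\ll\mathbb Q$. We take $\pi_u$ to be the velocity marginal of $\Pi$. ∎

The second part of the next lemma says that an event that is rare in equilibrium stays rare at record times.

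**Lemma 5.** *(i) For bounded continuous $g$,*
$$\frac1{\sqrt t}\,\mathbf E_0\int_0^tg(V_s,s/t)\,dM^u_s\longrightarrow\int\pi_u(dv)\int_0^1g(v,s)\sqrt{\frac D{2\pi s}}\,ds .$$

*(ii) Let $b_t\ge0$ be uniformly bounded functions of a state and a time such that $t^{-1}\int_0^t\mathbb Q(b_t(\cdot,s))\,ds\to0$. Then $\mathbf E_0\int_0^tb_t(\mathsf s_s,s)\,dM^u_s=o(\sqrt t)$.*

*Proof.* By Lemma 3(iii), $M^u_t/\sqrt t$ is uniformly integrable as $t\to\infty$. Hence $\mathbf E_0M^u_{st}\sim\sqrt{2Dst/\pi}$. Proposition 2 gives $\int_0^{st}g(V_r)\,dM^u_r=(\pi_u(g)+o(1))M^u_{st}$ a.s. Part (i) follows by approximating with step functions in time.

For (ii), define $\Gamma_t(\mathcal A):=t^{-1/2}\,\mathbf E_0\int_0^t\mathbf 1_{\mathcal A}(\mathsf s_s)\,dM^u_s$. We first show that
$$\mathbb Q(\mathcal A_t)\to0\quad\Longrightarrow\quad\Gamma_t(\mathcal A_t)\to0.\tag{8}$$
Fix $a>0$ and set $j:=\lceil2a\sqrt t/\bar h\rceil$. With probability tending to one, $y_{n_j}\ge a\sqrt t$. Moreover,
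$$\mathbf E_*\int_0^{y_{n_j}}\mathbf 1_{\mathcal A_t}(\mathsf s_{\tau_h})\,dh=j\,\bar h\,\Pi(\mathcal A_t)=o(\sqrt t).$$
So the bounded variable $t^{-1/2}\int_0^{a\sqrt t}\mathbf 1_{\mathcal A_t}(\mathsf s_{\tau_h})\,dh$ tends to zero in $\mathbf P_*$-probability, and hence in $\mathbf P_0$-probability. Letting $a\to\infty$ and using uniform integrability proves (8).

Let $\varsigma$ be the first return time to the plane $x\cdot u=0$. By time reversal, the density of $\Gamma_t$ with respect to $\mathbb Q$ is
$$\gamma_t(\omega,v)=\frac1{\bar\sigma\sqrt t}\,E^\omega_{0,-v}\int_0^{t\wedge\varsigma}\sigma(X_r)\,dr .$$
Fix $\delta>0$. Times $s\le\delta t$ contribute $O(\sqrt{\delta t})$ to the expectation in (ii). By (2), with probability tending to one, the particle spends at least $\bar\sigma\delta t/2$ in the matrix during every window $[s-\delta t,s]\subset[0,t]$. The complementary event contributes $o(\sqrt t)$.

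On the good event, use $\mathbf P_0\le\mathbf P/\bar\sigma$ and reverse time at $s\ge\delta t$. With respect to $\mathbb Q\otimes ds$, the remaining measure has density at most
$$\frac1{\bar\sigma}\,P^\omega_{0,-v}\Big[\varsigma\ge\delta t,\ \int_0^{\delta t}\sigma(X_r)\,dr\ge\frac{\bar\sigma\delta t}2\Big]\le\frac{2\gamma_t}{\bar\sigma\delta\sqrt t}.$$
Its contribution is at most $C\delta^{-1}\sqrt t\;\Gamma_t\big(t^{-1}\int_0^tb_t(\cdot,s)\,ds\big)$, which is $o(\sqrt t)$ by (8). Finally let $\delta\to0$. ∎

### 3.4. Motion inside a large ball

We write $\omega+B$ for the environment with the ball $B$ added. The following lemma is proved in Appendix C.

**Lemma 6.** *(i) Let $R,L\to\infty$ and $B=B(Ru,R)$. Start the particle from $(x_R,v_R)$ with $x_R\in B$ and $(x_R/R,v_R)\to(x,v)$, where the ray from $(x,v)$ meets the interior of $B(u,1)$. Let it move in $\omega^L+B$, where $\omega$ has law $\mathbb P$. The balls meeting a neighborhood of $x_R$ of radius $o(R)$ may be replaced by prescribed balls contained in $B(x_R,o(R))$. Then $(X_{Rs}/R)_{s\ge0}$ converges in annealed law to the limit billiard started from $(x,v)$.*

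*Two particles started together, and moving independently in the same environment, converge to two billiards that are conditionally independent given their states just after the first reflection.*

*(ii) The law of the limit billiard at time $s$ converges in total variation to the uniform law as $s\to\infty$, uniformly in the initial state.*

Lemma 6 covers times of order $R$. We also need much longer times.

**Lemma 7.** *Let $t^{1/2+\epsilon}\le R=o(t)$, let $L\to\infty$ with $L=o(R)$, and let $B=B(Ru,R)$. Let $b_s(\omega,v)$ be the bounded-Lipschitz distance between the law of $X_s/R$ under $P^{\omega^L+B}_{0,v}$ and the uniform law on $B(u,1)$. Then $t^{-1}\int_0^t\mathbb Q(b_s)\,ds\to0$.*

*Proof.* Work in $\omega^L+B$. Write $\tilde b_s(x,v)$ for the same distance when the particle starts from $(x,v)$. For $s\le t$, invariance of $dx\,dv$ and Lemma 2(ii) give
$$\mathbb E\int_B\!\int P_{x,v}[X_s\notin B]\,dv\,dx=\mathbb E\int_{B^c}\!\int P_{x,v}[X_s\in B]\,dv\,dx\le\int_{B^c}\mathbf P^L[S_t\ge\operatorname{dist}(x,B)]\,dx=o(R^d).\tag{9}$$
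Let $f$ be continuous with mean zero on $B(u,1)$, and put $f_R:=f(\cdot/R)\mathbf 1_B$. The semigroup $\mathsf P_s$ of the motion is a contraction of $L^2(dx\,dv)$. So $\|\mathsf P_sf_R\|_2\le\|\mathsf P_{aR}f_R\|_2$ for $s\ge aR$. By (9) and Lemma 6(i),
$$\frac1{|B|}\,\mathbb E\|\mathsf P_{aR}f_R\|_2^2\longrightarrow E[f(Z_a)f(Z'_a)],$$
where $Z,Z'$ are the two billiards of that lemma with a common uniform start. The first reflection occurs by time $2$, so this limit tends to zero as $a\to\infty$ by Lemma 6(ii). Using (9) again and a finite net of test functions, we obtain for every $\delta>0$
$$\sup_{\delta t\le s\le t}\ \mathbb E\int_B\!\int\tilde b_s(x,v)\,dv\,dx=o(R^d).$$

Now decompose $B$ into chords. Let $y\in\partial B$ have inner normal $n$. For $0\le a\le2R\,v\cdot n$ we have $\tilde b_s(y+av,v)=\tilde b_{s+a}(y,v)$. Thus
$$\int_{\delta t}^t\!\int_B\!\int\tilde b_s\,dv\,dx\,ds\ \ge\ 2R\int_{\partial B}\!\int(v\cdot n)_+^2\int_{\delta t+2R}^t\tilde b_s(y,v)\,ds\,dv\,dy .$$
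By Euclidean invariance of $\mathbb P$, all points $y$ contribute equally in expectation. Hence $t^{-1}\int_{\delta t+2R}^t\mathbb Q((v\cdot u)\,b_s)\,ds\to0$. The lemma follows because $b_s$ is bounded and $\delta$ is arbitrary. ∎

## 4. Annealed fluctuations: proof of Theorem 1

We prove a stronger statement, which also describes the quenched law. We write $\langle f\rangle_B$ for the average of $f$ over $B$.

**Proposition 3.** *Let $f$ be bounded and Lipschitz, and vanish near the origin. Let $t^{1/2+\epsilon}\le\ell\le t$, and set $\beta_t:=\sqrt t\,F(\ell)$ and $W:=E^\omega f(X_t/\ell)$.*

*(i) If $\ell=o(t)$ and $G$ is Lipschitz with $G(0)=0$, then*
$$\frac{\mathbb E_0G(W)}{\beta_t}\longrightarrow\int du\int_0^\infty\frac{\alpha\,dr}{r^{\alpha+1}}\int_0^\infty G\big(\Theta(h)\langle f\rangle_{B(ru,r)}\big)\,dh .$$

*(ii) If $\ell=t$, then*
$$\frac{\mathbb E_0W}{\beta_t}\longrightarrow\int du\int_0^\infty\frac{\alpha\,dr}{r^{\alpha+1}}\int_0^1E f\big(rZ^u_{(1-s)/r}\big)\sqrt{\frac D{2\pi s}}\,ds .$$

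*Proof.* Take $K$ from Lemma 2(ii), with exponent $\epsilon/2$ and $A$ large. Choose $\delta$ so that $f=0$ on $B(0,K\delta)$, and let $a$ be large. We call an error *negligible* if, after division by $\beta_t$, it vanishes when $t\to\infty$ and then $a\to\infty$. In case (ii), $G$ is the identity.

*Step 1: only one ball matters.* Let $\mathcal B$ be the set of balls with radius in $(\delta\ell,a\ell]$ whose distance from the origin lies in $(0,a\sqrt t]$. By (4), $\mathsf m(\mathcal B)\le Ca\beta_t$ for large $t$, and $\beta_t\to0$. By Lemmas 2(ii) and 3(iv), the following events have negligible probability:
$$\{\tau^{\delta\ell}>t,\ S_t>K\delta\ell\},\qquad\{\tau^{\delta\ell}\le t,\ S_{\tau^{\delta\ell}}>a\sqrt t\},\qquad\{\tau^{a\ell}\le t\}.$$
Hence the environments with no ball in $\mathcal B$ contribute negligibly to $\mathbb E_0G(W)$.

Set $L:=\ell t^{-\epsilon'}$ with $0<\epsilon'<\epsilon$. For small $\epsilon'$, (4) shows that the mean number of balls of radius larger than $L$ meeting $B(0,Ka\ell)$ tends to zero. At a cost $o(\beta_t)$, we may therefore assume that there is exactly one such ball $B$ and that $B\in\mathcal B$. On this event, the environments $\omega$, $\omega^{a\ell}$, and $\omega^L+B$ agree in $B(0,Ka\ell)$. By Lemma 2(ii) for $\omega^{a\ell}$, leaving that region has annealed probability at most $t^{-A}$. On the same event, $B$ is independent of $\omega^L$ and has distribution $(1+o(1))\,\mathsf m|_{\mathcal B}$.

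Let $\tau_B$ be the hitting time of $B$. Before $\tau_B$ the particle moves as in $\omega^L$. With probability tending to one, the motion in $\omega^L$ coincides up to time $t$ with the motion in $\omega$, and stays within distance $o(\ell)$ of the origin. Up to a negligible error, we thus have
$$\mathbb E_0G(W)=\int_{\mathcal B}\mathsf m(dB)\ \mathbb E_0\,G\big(E^\omega[\Psi_B;\,\tau_B\le t]\big),\tag{10}$$
where $\Psi_B$ is the expectation of $f(X_{t-\tau_B}/\ell)$ for a particle in $\omega^L+B$ started from $(X_{\tau_B},V_{\tau_B})$. By Lemma 3(iii), paths with $S_t>a\sqrt t$ contribute negligibly, both here and in the integrals against $dM^u$ below.

*Step 2: hitting a ball is setting a record.* Fix a path with $S_t\le a\sqrt t$ and a radius $R\in(\delta\ell,a\ell]$. If $s$ is a strict record time of $X\cdot u$, then $B(X_s+Ru,R)$ is first touched at time $s$. On such pairs, the map $(s,u)\mapsto X_s+Ru$ is injective, with volume element $R^{d-1}dM^u_s\,du$.

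Conversely, $B((R+h)u,R)$ can be touched by time $t$ only if $h\le M^u_t$. The centers of all balls touched during $(0,t]$ therefore fill a volume at most $(R+S_t)^{d-1}\int M^u_t\,du$. The two volumes differ by $o(R^{d-1}\sqrt t)$. So, uniformly over functions $\Psi$ bounded by a constant,
$$\int\Psi_{B(z,R)}\mathbf 1\{0<\tau_{B(z,R)}\le t\}\,dz=R^{d-1}\Big(\int du\int_0^t\Psi_{B(X_s+Ru,R)}\,dM^u_s+o(\sqrt t)\Big).\tag{11}$$
Also, $R^{d-1}\nu(dR)/F(\ell)$ converges to $\alpha r^{-\alpha-1}dr$ in the variable $r=R/\ell$.

*Step 3: proof of (i).* For $B=B(X_s+Ru,R)$ with $s$ a record time, we have
$$|\Psi_B-\langle f(\cdot/\ell)\rangle_B|\le Ca\,b_{t-s}(\mathsf s_s),$$
with $b$ as in Lemma 7. Lemmas 7 and 5(ii) apply along any sequence of admissible radii, and hence uniformly in $R$. Together with (11), they allow us to replace $\Psi_B$ in (10) by $\langle f(\cdot/\ell)\rangle_B$.

Write $B=B((r\ell+h\sqrt t)u,\,r\ell)$. Then $\mathsf m(dB)/\beta_t$ converges to $\alpha r^{-\alpha-1}dr\,dh\,du$. On the scale $\sqrt t$ the ball converges to a half-space. Proposition 1 thus gives $P^\omega[\tau_B\le t]\to\Theta(h)$ in probability, uniformly for $B\in\mathcal B$. Letting $t\to\infty$ and then $a\to\infty$ proves (i).

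*Step 4: proof of (ii).* Apply (11) to (10). On $\{S_t\le a\sqrt t\}$, condition on the path and on the balls meeting $B(0,a\sqrt t)$. The other balls remain Poisson. By Lemma 6(i), the conditional mean of $\Psi_{B(X_s+Ru,R)}$ equals
$$E f\big(rZ^{u,V_s}_{(1-s/t)/r}\big)+o(1),$$
where $Z^{u,v}$ is the billiard in $B(u,1)$ started from $(0,v)$. Since that lemma holds along arbitrary convergent sequences, the error is uniform when $V_s\cdot u$ is bounded away from zero, and the main term is continuous in its parameters. The measure $\pi_u$ does not charge $\{v\cdot u=0\}$, so Lemma 5(i) gives (ii). ∎

*Proof of Theorem 1.* Approximate $\mathbf 1\{|\cdot|>x\}$ from above and below by Lipschitz functions. In Proposition 3(ii), the substitution $\xi=1-s$, $w=\xi/r$ turns the limit into $\mathcal F(x)$. Since $f_\alpha$ is monotone, $\mathcal F$ is continuous. This justifies the approximation, and monotonicity in $x$ makes the convergence uniform on $[\delta,1]$.

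For part (ii), use Proposition 3(i) with $G$ the identity. The constant follows from $\int_0^\infty\Theta(h)\,dh=\sqrt{2D/\pi}$ and $\int\alpha r^{-\alpha-1}\mathbf 1\{r|y|>1\}\,dr=|y|^\alpha$. ∎

## 5. Annealed moments: proof of Theorem 2

Fix $q>0$. By Lemma 3(i), $(S_t\wedge t^{1/2+\epsilon})/\sqrt t$ is bounded in $L^{q+1}(\mathbf P_0)$ for every small enough $\epsilon>0$. Proposition 1 then yields
$$t^{-q/2}E^\omega\big[|X_t|^q;\,|X_t|\le t^{1/2+\epsilon}\big]\longrightarrow g_q\quad\text{in }L^1(\mathbb P_0).\tag{12}$$
For $q>\alpha$, integrating the last bound of Lemma 3(iv) gives
$$\mathbf E_0\big[|X_t|^q;\,t^{1/2+\epsilon}<|X_t|\le x\big]\le C\sqrt t\,x^qF(x).\tag{13}$$
Theorem 1(i) gives
$$\frac{\mathbf E_0[|X_t|^q;\,|X_t|>\delta t]}{t^{q+1/2}F(t)}\longrightarrow\delta^q\mathcal F(\delta)+\int_\delta^1qx^{q-1}\mathcal F(x)\,dx .$$
Since $\mathcal F(x)\le Cx^{-\alpha}$, the right side tends to $d_q$ as $\delta\to0$. Using (13) with $x=\delta t$, we conclude that for $q>\alpha$
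$$\mathbf E_0|X_t|^q=(g_q+o(1))\,t^{q/2}+(d_q+o(1))\,t^{q+1/2}F(t).$$
Comparing the two terms proves the theorem for $q>\alpha$. If $q\le\alpha$, pick $q'\in(\alpha,2\alpha-1)$. Then $X_t/\sqrt t$ is bounded in $L^{q'}$, and the claim follows from Proposition 1. ∎

## 6. From quenched to annealed moments: proof of Theorem 3

We need one more estimate, to control balls that are much larger than $\ell$ but are reached with small quenched probability.

**Lemma 8.** *For $t^{1/2+\epsilon}\le\ell\le t$ and fixed $a\ge1$,*
$$\mathbb E_0\Big[1\wedge\ell^{-q}E^\omega\big[|X_t|^q;\,|X_t|>a\ell\big]\Big]\le\big(Ca^{-c}+o(1)\big)\sqrt t\,F(\ell).\tag{14}$$

*Proof.* Write $\beta_t=\sqrt tF(\ell)$ and $x_j=2^j\ell$, and note that $F(x_j)\le C2^{-j}F(\ell)$. By (4), the probability that a ball of radius larger than $x_j/K$ lies within distance $2^{j/2}\sqrt t$ of the origin is at most $C2^{-j/2}\beta_t$.

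Suppose there is no such ball. By Lemma 2(ii), up to probability $t^{-A}$, the event $|X_t|>x_j$ then requires $\tau^{x_j/K}\le t$ and $S_{\tau^{x_j/K}}>2^{j/2}\sqrt t$. Lemma 3(iv) with $p=2q$ gives, as long as $2^j\le t^{c_0/q}$,
$$\mathbb E_0\big[1\wedge2^{(j+1)q}P^\omega[|X_t|>x_j]\big]\le C2^{-j/2}\beta_t .$$
The sum over these $j$ with $2^{j+1}>a$ is at most $Ca^{-1/2}\beta_t$.

The remaining displacements exceed $t^{c_0/q}\ell$. They contribute at most $\mathbb P_0[\mathcal D_t>t^{c_0/q}\ell]+t^{q-A}$. This is $o(\beta_t)$ by Lemma 3(ii), applied with an exponent $\epsilon$ smaller than $c_0/q$. ∎

*Proof of Theorem 3.* Split $E^\omega|X_t|^q=W'+W''$ according to whether $|X_t|\le y$ or $|X_t|>y$, where $y=t^{1/2+\epsilon}$ and $\epsilon$ is small. By (12), the average of $W'$ over the pool, divided by $t^{q/2}$, tends to $g_q$ in $L^1$ for any $N$. If $q<2\alpha-1$, then Theorem 2 gives $\mathbb E_0W''=o(t^{q/2})$, which proves the first assertion.

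Let $q>2\alpha-1$. In case (iii) we have $N\sqrt tF(t)\to\infty$. Since $E^\omega|X_t|^q\le t^q$, Theorem 2 gives
$$\frac{\operatorname{Var}\mathcal M_q(t)}{(\mathbf E_0|X_t|^q)^2}\le\frac{t^q}{N\,\mathbf E_0|X_t|^q}\le\frac C{N\sqrt t\,F(t)}\longrightarrow0 .$$

For (i) and (ii), note that $\varrho_t\sim\ell^qF(\ell)\,t^{(1-q)/2}$. In particular $\ell=o(t)$ in case (i) as well. Fix a small $\epsilon_1>0$. By passing to subsequences, it suffices to treat the following two situations.

*Suppose $\ell<t^{1/2+\epsilon_1}$.* Then $\varrho_t\to0$. Take $y=t^{1/2+2\epsilon_1}$. Lemma 8, with $y$ in place of $\ell$ and $a=1$, gives $\mathbb E_0[W''\wedge y^q]\le C\sqrt t\,y^qF(y)$. This is $o(t^{q/2})$ for small $\epsilon_1$. It also gives $N\,\mathbb P_0[W''>y^q]\le CF(y)/F(\ell)\to0$. So the average of $W''$ is $o(t^{q/2})$ in probability, as required.

*Suppose $\ell\ge t^{1/2+\epsilon_1}$.* Take $y=t^{(1+\epsilon_1)/2}$. Let $f_a$ be Lipschitz, with $0\le f_a(x)\le|x|^q$, equal to $|x|^q$ for $1/a\le|x|\le a$, and supported in $1/(2a)\le|x|\le2a$. Let $G(w)=1-e^{-\lambda w}$ for $w\ge0$. By (13) and (14),
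$$\limsup_{t\to\infty}N\,\mathbb E_0\big|G(W''/\ell^q)-G\big(E^\omega f_a(X_t/\ell)\big)\big|\le C(a^{\alpha-q}+a^{-c}).$$
Apply Proposition 3(i) and let $a\to\infty$. We obtain
$$N\,\mathbb E_0\big[1-e^{-\lambda W''/\ell^q}\big]\longrightarrow s_d\int_0^\infty\!\!\int_0^\infty\big(1-e^{-\lambda m_q\Theta(h)r^q}\big)\frac{\alpha\,dr}{r^{\alpha+1}}\,dh=c_q\lambda^{\alpha/q}.$$
Hence the sum $\mathcal S_t$ of $N$ independent copies of $W''/\ell^q$ converges in distribution to $\mathcal S$. Since
$$\mathcal M_q(t)/t^{q/2}=g_q+o(1)+\varrho_t\,\mathcal S_t\quad\text{in probability},$$
both (i) and (ii) follow. ∎

## 7. The Lévy-Lorentz gas: proof of Theorem 4

In this section $\mathbb P_0$ is the law of the gaps and $\mathbf P_0$ is the annealed law of the gas. The proof of Theorem 3 used only the moment asymptotics, the estimates (12)–(14), and Proposition 3(i). The moment asymptotics are given by (1). We verify the other inputs.

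### 7.1. The estimates (12)–(14)

Let $\mathsf R$ be the largest modulus reached by the simple random walk in its first $\lfloor2t/\mu\rfloor+1$ steps. It is independent of the gaps, and $P[\mathsf R\ge k]\le Ce^{-ck^2/t}$. By [25, Lemma 6], these steps take longer than $t$, except on an event of annealed probability at most $e^{-ct^{1/3}}$. We may discard that event. Then $|X_t|\le\Sigma:=\sum_{|k|\le\mathsf R}\Delta_k$.

Let $\Sigma_x$ be the part of this sum made of gaps at most $x$. Then $\mathbf P_0[\Sigma\ne\Sigma_x]\le C\sqrt tF(x)$, and convexity gives
$$\mathbf E_0e^{\lambda\Sigma_x}\le E\exp\big\{(2\mathsf R+1)\mu(e^{\lambda x}-1)/x\big\}.$$
With $x=1/\lambda=\sqrt t$, we obtain the bound of Lemma 3(i) for $|X_t|$. Combined with the quenched central limit theorem [7], it gives (12).

With $x\ge t^{1/2+\epsilon}$ and $e^{\lambda x}=t^\epsilon$, we obtain $\mathbf P_0[\Sigma_x>Kx]\le Ct^{-K\epsilon}$. Taking $K$ large gives $\mathbf P_0[|X_t|>x]\le C\sqrt tF(x)$, and hence (13).

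For (14), with $q>2\alpha-1$, take $x=a\ell/(2K)$. If $\Sigma>a\ell$ and $\Sigma_x\le Kx$, then $\Sigma\le2(\Sigma-\Sigma_x)$. Minkowski's inequality gives
$$\mathbb E_0\big(E^\omega(\Sigma-\Sigma_x)^q\big)^{1/q}\le\mathbb E_0[\Delta_1;\Delta_1>x]\sum_kP[\mathsf R\ge|k|]^{1/q}\le C\sqrt t\,xF(x).$$
Since $1\wedge w^q\le w$, this proves (14).

### 7.2. The contribution of one gap

We prove Proposition 3(i) with $B(ru,r)$ replaced by the interval between $0$ and $ru$, where $u=\pm1$ has weight $1/\mu$.

The bounds of Section 7.1 show that only environments with a gap $\Delta_k\in(\delta\ell,a\ell]$, $|k|\le a\sqrt t$, contribute, up to negligible errors. Two such gaps occur with probability $O(\beta_t^2)$. By symmetry take $k>0$, and condition on $\Delta_k=R$, where $R/\ell\to r$ and $\mu k/\sqrt t\to h>0$. It suffices to prove that, in probability,
$$E^\omega f(X_t/\ell)\longrightarrow\Theta(h)\int_0^1f(ry)\,dy.\tag{15}$$

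Let $\tau$ be the hitting time of scatterer $k-1$. Let $y(s)\in[0,1]$ be the relative position, within gap $k$, of the point of that gap closest to $X_{\tau+s}$. Set $y(s)=0$ for $s<0$. The function $y$ is $1/R$-Lipschitz, and it is independent of $\tau$ given $\omega$. The other gaps visited by time $t$ have total length $O(\sqrt t)$ in probability. So $X_t/\ell=r\,y(t-\tau)+o(1)$ in probability.

During $[\tau,\tau+t]$ the gap is crossed at most $t/R=o(\sqrt t)$ times. The simple random walk needs $O(j^2)$ steps, in probability, to cross an adjacent edge $j$ times. Given the walk, each step outside the gap has mean duration $\mu$. Hence the time spent outside the gap during $[\tau,\tau+t]$ is $o(t)$ in probability.

Let $\vartheta_h$ be the density of the hitting time of $h$ by a Brownian motion of variance $\mu$. We claim that for each $\eta>0$, in probability,
$$\sup_s\Big|\frac t{\eta R}\,P^\omega\big[\tau\in[s,s+\eta R]\big]-\vartheta_h(s/t)\Big|\longrightarrow0.\tag{16}$$
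Granting this and letting $\eta\to0$, we get
$$E^\omega f(r\,y(t-\tau))=\frac1t\int_0^t\vartheta_h(s/t)\,E^\omega f(r\,y(t-s))\,ds+o(1).$$
Outside a set of times of measure $o(t)$, the function $y$ sweeps $[0,1]$ at constant speed, and each sweep lasts $R=o(t)$. This gives (15), because $\int_0^1\vartheta_h=\Theta(h)$.

To prove (16), note that the quenched law of $\tau/t$ converges to the law with density $\vartheta_h$. This follows from Donsker's theorem and the law of large numbers for collision times [7].

For small $\xi>0$, let $n=\lceil\xi^{-1/2}\rceil$. Given $\omega$, the passage times $\tau_j$ from scatterer $jn$ to scatterer $(j+1)n$ are independent. They satisfy
$$|E^\omega e^{i\xi\tau_j}|\le\tfrac12+z_j,\qquad z_j:=\big|E^\omega[e^{i\xi\tau_j};\ \text{no visit to scatterer }(j-1)n]\big| .$$
The $z_j$ with $j$ odd are i.i.d. As $\xi\to0$ they converge in probability to $\frac12|Ee^{i\mu\mathsf T}|<\frac12$, where $\mathsf T$ is the exit time of standard Brownian motion from $[-1,1]$. Therefore
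$$\mathbb E_0|E^\omega e^{i\xi\tau}|\le Ce^{-c\sqrt{t\xi}}\qquad\text{for }0<\xi\le C/R .$$
We conclude with the smoothing argument for local limit theorems [22]. Fourier inversion and this integrable bound give the analogue of (16) for integrable test functions of $(\tau-s)/R$ with compactly supported Fourier transform. The indicator of an interval can be enclosed between two such functions with arbitrarily close integrals. This proves (16) and Theorem 4. ∎

## Appendix A. Proof of Lemma 1

Let $r_0$ be a power of $2$. For dyadic $r\ge2r_0$, say that a ball is of class $r$ if its radius lies in $(r/2,r]$. Fix $0<\eta<(\alpha-1)/2$ and put $m:=r^{1+\eta/d}$. A cube of side $m$ contains on average at most $Cr^{-\eta}$ centers of class $r$.

Consider a path from the origin of length less than $nm$. Its points at arc lengths $0,m,\dots,(n-1)m$ determine one of at most $3^{dn}$ sequences of cubes of the grid of mesh $m$. The balls of class $r$ that meet the path have their centers in at most $5^dn$ cubes determined by this sequence. Their number is bounded by a Poisson variable of mean $Cnr^{-\eta}$, which is at least $n+k$ with probability at most $e^{Cn}r^{-\eta(n+k)}$.

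Let $k_r\ge0$ be the least integer such that every path $\gamma$ from the origin meets at most $|\gamma|/m+k_r$ balls of class $r$. Summing over $n\ge1$ and over sequences of cubes, we get for large $r_0$
$$\mathbb P[k_r>k]\le Cr^{-\eta(k+1)},\qquad k=0,1,\dots$$
Enlarge $r_0$ so that $\sum_r2r/m\le1/(4d)$. Then $\Xi_L\le\sum_{r<2L}2rk_r$. By the Borel-Cantelli lemma, $k_r=0$ for all large $r$, so $\Xi_\infty<\infty$.

For finite $L$, we have $k_r\le k\sqrt{2L/r}$ for all $r<2L$, except with probability at most $C\sum_{r<2L}r^{-\eta k\sqrt{2L/r}}\le CL^{-ck}$. In that case $\Xi_L\le CkL$. ∎

## Appendix B. Proof of Lemma 4

We use an exponential functional in place of the running maximum. This idea comes from the study of persistence probabilities [21]; see also [1].

Take $u$ to be the first coordinate vector and $L=\infty$. Set
$$\Phi_k:=\phi_1(Y_k)-\phi_1(0),\qquad\Sigma_n:=\sum_{k=0}^ne^{\lambda\Phi_k},\qquad w:=E^\omega e^{\lambda\Phi_1}.$$
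Since $\zeta_1$ has an exponential tail, we can fix $\lambda>0$ with $w\in L^2(\mathbb P_0)$.

Let $\Sigma'_n$ be a conditionally independent copy of $\Sigma_n$ given $\omega$. Stationarity and reversibility give $\mathbf E_0[e^{\lambda\Phi_k}/\Sigma_n]\ge\mathbf E_0[1/(\Sigma_n+\Sigma'_n)]$ for $0\le k\le n$. Summing over $k$ shows that the right side is at most $1/(n+1)$. Hence
$$\big\|P^\omega[\Sigma_n\le x]\big\|_{L^2(\mathbb P_0)}\le\sqrt{2x/(n+1)}.\tag{17}$$

On the other hand, $\ln\Sigma_{k+1}-\ln\Sigma_k\le e^{\lambda\Phi_{k+1}}/\Sigma_k$. Reversing time at step $k$ shows that the right side has expectation $\mathbb E_0[w\,E^\omega\Sigma_k^{-1}]$. The invariance principle for $\Phi$ gives $\mathbf E_0\ln\Sigma_n\ge\lambda\,\mathbf E_0\max_{k\le n}\Phi_k\ge c\sqrt n$. Therefore
$$\sum_{k<n}\mathbb E_0\Big[w\int_1^\infty P^\omega[\Sigma_k\le x]\,\frac{dx}{x^2}\Big]\ge c\sqrt n .$$
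By (17) and the Cauchy-Schwarz inequality, the range $x>a$ contributes at most $C\sqrt{n/a}$. The event $\mathcal A:=\{w>a\}\cup\{\chi_1(0)>a\}$ contributes at most $C\sqrt n\,\|w\mathbf 1_{\mathcal A}\|_2$. For a large fixed $a$, it follows that
$$\sum_{k<n}\mathbf P_0\big[\Sigma_k\le a,\ \chi_1(0)\le a\big]\ge c\sqrt n .$$

Since $\phi_1(x)\ge x_1$, the event in this sum implies $\max_{j\le k}y_j\le a':=a+\lambda^{-1}\ln a$. By reversibility, this last event has the same probability as $\{y_k\ge\max_{j\le k}y_j-a'\}$. In every environment, the next flight has $V\cdot u\ge1/2$ and length larger than $2a'$ with probability at least $ce^{-2a'}$. In that case $k+1$ is a ladder index. The lemma now follows from (6). ∎

## Appendix C. Proof of Lemma 6

We first record some properties of $\mathcal K_n$. The environment at the first collision has a law that is absolutely continuous with respect to $\mathbb P_0$. By Proposition 1, the particle therefore returns to the plane almost surely. Its velocity at that time is one of countably many uniform variables, so its quenched law is absolutely continuous. Considering only returns after a single collision, and using $\sigma\le1$, we get for $v'\cdot n<0$
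$$\mathcal K_n(v,dv')\ge\bar\sigma\int_0^\infty e^{-s-s(v\cdot n)/|v'\cdot n|}\,ds\;dv'\ge\frac{\bar\sigma}2\,|v'\cdot n|\,dv'.\tag{18}$$
Thus each reflection follows the cosine law with probability at least $c$. In particular, reflections do not accumulate in finite time.

*Part (i).* We argue by induction on the number of exits from $B$. Flights inside $B$ reveal nothing about $\omega$. Suppose that the earlier excursions outside $B$ have tight durations. Suppose also that the rescaled exit point $y_R/R$ and the exit velocity converge in law, with a transversal limiting velocity and a limiting point almost surely distinct from $x$ and from the earlier exit points. These assumptions hold at the first exit.

With probability tending to one, all balls of $\omega$ that come within distance $O(R)$ of the origin have radius $o(R)$. On that event, no ball meets both a bounded neighborhood of $y_R$ and a region already revealed or prescribed. Given the past, the medium in that neighborhood can therefore be coupled, with probability tending to one, to a fresh sample of $\mathbb P$ centered at $y_R$.

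In this sample, fix the exponential clocks and the post-collision directions. Almost surely no flight is tangent to a sphere and no collision lies on a sphere. So, on bounded time intervals, the trajectory is almost surely continuous in the initial velocity at its limiting value. The limiting trajectory returns to the tangent plane transversally, in the interior of a flight, and $\partial B$ converges locally to that plane. Hence the excursion has a tight duration, and the re-entry velocity converges in law to the one prescribed by $\mathcal K$. This law is absolutely continuous and $d\ge2$, so the next limiting exit point has no atoms. The induction is complete. Since excursions take time $o(R)$, the rescaled path converges.

Two particles share the environment of their first excursion. Their re-entry velocities are conditionally independent and absolutely continuous given $\omega$, hence almost surely distinct. All later limiting exit points of the two particles are then distinct, and the same induction applies to the pair.

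*Part (ii).* Start the particle uniformly in $B\times\mathbb S$. By invariance of $dx\,dv$, its density never exceeds $1/|B|$. By the proof of (i), the billiard started from the uniform law has, at each time, a density bounded by the uniform one. Since it is confined to the ball, the uniform law is invariant.

The billiard with cosine reflections converges to the uniform law in total variation, uniformly in the initial state [12, Theorems 2.2 and 2.4]. Choose $s_0$ at which its distance from the uniform law is at most $1/4$. Its chords after the first have i.i.d. lengths. So there is $k$ such that, from any initial state, it makes at most $k$ reflections by time $s_0$ with probability at least $7/8$. By (18), the laws at time $s_0$ of the limit billiard started from any two states have a common part of mass at least $c^k/4$. Iterating this contraction proves (ii). ∎
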